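\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\HH{\mathfrak{H}}
\def\cE{\mathcal{E}}
\def\ee{\mathsf{e}}
\def\Var{\operatorname{Var}}
\def\TV{\mathrm{TV}}

\begin{document}
\title{A short proof of the spatial asymptotic of the stochastic heat equation with measure initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Huang and L\^e on the highest peaks of the parabolic Anderson model started from a compactly supported measure. The upper bound comes from It\^o's formula for the $L^2$ norm. The lower bound comes from a Cameron--Martin shift and a Gaussian convexity inequality. The same argument proves the exact limit conjectured by Huang and L\^e, for all admissible non-negative initial measures.
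\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
on $\RR^\ell$, in the mild It\^o sense. The initial datum is a non-zero, non-negative measure such that
\begin{equation}\label{u0}
p_s*u_0(x)<\infty\quad\text{for all } s>0,\ x\in\RR^\ell,
\end{equation}
where $p_s(x)=(2\pi s)^{-\ell/2}e^{-|x|^2/2s}$. The noise is centered Gaussian with
\[
\EE[W(\phi)W(\psi)]=\int_0^\infty\!\!\int_{\RR^\ell}\hat\phi(s,\xi)\overline{\hat\psi(s,\xi)}\,\mu(d\xi)\,ds .
\]
Here $\hat\phi(s,\xi)=\int e^{-i\xi\cdot x}\phi(s,x)dx$, and $\mu$ is a non-zero, symmetric, absolutely continuous measure. The spatial covariance is the distribution $\gamma(x)=\int e^{i\xi\cdot x}\mu(d\xi)$. As in \cite{HL}, one of the following hypotheses is always in force.
\begin{itemize}
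\item[(H.1)] $\mu$ is finite, and $\gamma$ is H\"older continuous of some order $\kappa>0$ at the origin.
\item[(H.2)] $\gamma$ is a non-negative locally integrable function or the Dirac mass at $0$; $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$; and for some $\alpha\in(0,2)$, $\mu(cA)=c^\alpha\mu(A)$ for all $c>0$ and Borel sets $A$.
\end{itemize}
The Hartree energy of a measure $\sigma$ is
\[
\cE_H(\sigma)=\sup\big\{Q_\sigma(g^2)-\|\nabla g\|^2:\ g\in H^1(\RR^\ell),\ \|g\|=1\big\},\qquad Q_\sigma(f)=\int|\hat f|^2d\sigma,
\]
where $\|\cdot\|$ is the norm of $L^2(\RR^\ell)$. Under (H.2) put $\cE=\cE_H(\mu)$. Under (H.1) put $\cE=\gamma(0)$ and $\alpha=0$. Fix $t>0$ and define
\[
a=\frac2{4-\alpha},\qquad b=\frac2{2-\alpha},\qquad
\lambda=\frac{4-\alpha}2\,\ell^{a}\Big(\frac{t\cE}{2-\alpha}\Big)^{1-a}.
\]

When $u_0$ is a function bounded between two positive constants, $\log\sup_{|x|\le R}u(t,x)$ is almost surely asymptotic to $\lambda(\log R)^a$. Conus, Joseph and Khoshnevisan \cite{CJK} found the order of growth for space-time white noise, and X.~Chen \cite{XC} found the limit.

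Huang and L\^e \cite{HL} studied measure initial data. Let $u_\epsilon$, $\epsilon>0$, solve \eqref{SHE} with the noise $W_\epsilon(\phi)=W(p_\epsilon*\phi)$, and set
\[
U_0(x)=\frac{u(t,x)}{p_t*u_0(x)},\qquad U_\epsilon(x)=\frac{u_\epsilon(t,x)}{p_t*u_0(x)}\quad(\epsilon>0).
\]
We always take the version which is continuous in $(x,\epsilon)$; see Proposition \ref{prop:holder}.

\begin{theorem}\label{thm:main}
Assume {\upshape(H.1)} or {\upshape(H.2)}, and let $u_0$ have compact support. For every $\epsilon_0>0$, almost surely,
\begin{align}
\lim_{R\to\infty}(\log R)^{-a}\sup_{|x|\le R}\log U_0(x)&=\lambda,\label{lim1}\\
\lim_{R\to\infty}(\log R)^{-a}\sup_{|x|\le R,\ 0<\epsilon<\epsilon_0}\log U_\epsilon(x)&=\lambda.\label{lim2}
\end{align}
\end{theorem}

This contains the three main results of \cite{HL}, Theorems 1.3--1.5. Those results give both upper bounds, the limit \eqref{lim2} for a Dirac mass, and the limit \eqref{lim1} for a Dirac mass under (H.1). The general form of \eqref{lim1} is \cite[Conjecture 1.2]{HL}. Lyu \cite{Lyu} has related results for the Stratonovich equation with time-correlated noise, but we know of no earlier proof of the conjecture. A short supplement to the proof of Theorem \ref{thm:main} settles it for non-negative data.

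\begin{theorem}\label{thm:general}
The limits \eqref{lim1} and \eqref{lim2} hold for every non-zero, non-negative $u_0$ satisfying \eqref{u0}.
\end{theorem}

The upper bound in \cite{HL} rests on the mean field theorem of Chen and Phan \cite{CP}, which is proved by large deviations in infinite dimension. Here the Hartree energy simply appears in the drift of $\|u(s,\cdot)\|^m$. We also need H\"older estimates only for moments of a fixed order.

The lower bound in \cite{HL} uses a growing number of confined replicas, a conditional Gaussian comparison, a large deviation limit for killed paths and a second variational problem. We need none of these. We bound one moment of the maximum from below by shifting the noise, and convexity turns this into an almost sure bound. No localization is involved, so the obstacle to \eqref{lim1} described in \cite{HL} does not arise.

Several ingredients are borrowed. The bridge representation, the halving of the bridge and the splitting of the covariance by H\"older's inequality follow \cite{HLN,HL}. The comparison of moments by hypercontractivity is due to L\^e \cite{Le}. Testing the noise against a near-optimal profile is in the spirit of \cite{XC}, and the fractional moment computation in Section \ref{sec:spatial} is a classical device from multiplicative cascades \cite{KP}. The convexity inequality is due to W.-K.~Chen \cite{WKC}; it has recently been applied to moments of polymer partition functions in \cite{LX,CNZ}. No estimate from \cite{HL,XC,CP} is assumed.

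Section \ref{sec:prelim} collects the general tools. Section \ref{sec:FK} treats the Feynman--Kac formula and a second moment bound. High moments and regularity occupy Section \ref{sec:moments}, and the theorems are proved in Section \ref{sec:spatial}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$ and $|\sigma|$ for the mass of a measure $\sigma$. Constants $c,C>0$ may depend on $t,\ell,\mu,u_0$ and on parameters declared fixed. For the existence and uniqueness of the solution, see \cite{HLN} and \cite[Section 2]{HL}.

\subsection*{Three standard tools}
First, the restriction of $W$ to $[0,t]$ is an isonormal process over the Hilbert space $\HH$ defined by its covariance. Let $I_n$ be the multiple integrals, and put
\[
\ee(h)=\exp\big\{W(h)-\tfrac12\|h\|_\HH^2\big\}=\sum_{n\ge0}\frac1{n!}I_n(h^{\otimes n}).
\]
Then $\EE\prod_j\ee(h_j)=\exp\sum_{j<k}\langle h_j,h_k\rangle_\HH$, and weighting $\PP$ by $\ee(h)$ shifts each $W(\phi)$ by $\langle h,\phi\rangle_\HH$. If $F=\sum F_n$ is a chaos decomposition, Nelson's hypercontractivity \cite[Theorem 1.4.1]{Nu} gives
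\begin{equation}\label{nelson}
\|F\|_m^2\le\sum_{n\ge0}(m-1)^n\|F_n\|_2^2,\qquad m\ge2 .
\end{equation}

Second, let $v$ solve \eqref{SHE} with initial datum in $L^2(\RR^\ell)$ and with a \emph{finite} spectral measure $\sigma$. The noise coefficient then has squared Hilbert--Schmidt norm $|\sigma|\|v\|^2$. So $v$ is also the variational solution, with paths in $C([0,t];L^2)\cap L^2([0,t];H^1)$, and It\^o's formula for the squared norm \cite[Theorems 4.2.4 and 4.2.5]{PR} reads
\begin{equation}\label{ito}
d\|v\|^2=\big(|\sigma|\|v\|^2-\|\nabla v\|^2\big)ds+d\mathcal M,\qquad d\langle\mathcal M\rangle=4Q_\sigma(v^2)\,ds,
\end{equation}
where $\mathcal M=2\iint v^2\,W(ds,dx)$ is a continuous local martingale.

Third, let $B$ be a Brownian motion in $\RR^d$ and let $f$ be Lipschitz. The Bou\'e--Dupuis formula (\cite{BD}; see \cite[Lemma 1]{WKC} for a direct proof of this version) is
\begin{equation}\label{BD}
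\log\EE e^{f(B_1)}=\sup_{\phi}\EE\Big[f\Big(B_1+\int_0^1\phi_s\,ds\Big)-\frac12\int_0^1|\phi_s|^2ds\Big].
\end{equation}
The supremum is over progressively measurable $\phi$ with $\EE\int_0^1|\phi_s|^2ds<\infty$. It yields the following case of \cite[Theorem 1]{WKC}.

\begin{lemma}\label{lem:convex}
Let $M=e^{f(B_1)}$ with $f$ convex and Lipschitz. For every $r\ge1$,
\begin{equation}\label{convex}
\|1/M\|_r\le\|M\|_{3r}\,\|M\|_r^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $f$ by $rf$, we may take $r=1$. Write $f_\phi=f(B_1+\int_0^1\phi_sds)$. Given controls $\phi,\psi$, let $\omega=2\phi-\psi$. Convexity gives $2f_\phi-f_\psi\le f_\omega$, and $|\omega|^2\le6|\phi|^2+3|\psi|^2$. Hence
\[
2\Big(f_\phi-\frac12\int_0^1|\phi|^2\Big)+\Big(-f_\psi-\frac12\int_0^1|\psi|^2\Big)\le\frac13\Big(3f_\omega-\frac12\int_0^1|\omega|^2\Big).
\]
Take expectations and optimize in $\phi,\psi$. By \eqref{BD}, $2\log\EE M+\log\EE M^{-1}\le\frac13\log\EE M^3$.
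\end{proof}

\subsection*{The variation}
Assume (H.2). By the Cauchy--Schwarz inequality, $|\widehat{fg}|\le\|f\|\|g\|$ and $|\xi||\widehat{fg}(\xi)|\le\|\nabla f\|\|g\|+\|f\|\|\nabla g\|$. So $g\mapsto Q_\mu(g^2)$ is continuous on $H^1$, and the supremum defining $\cE$ may be taken over $C_c^\infty$. Moreover, for $\|g\|=1$,
\[
Q_\mu(g^2)\le\int\min\big(1,4\|\nabla g\|^2|\xi|^{-2}\big)\mu(d\xi)=C\|\nabla g\|^\alpha,
\]
which shows that $\cE<\infty$. The dilation $g\mapsto\theta^{\ell/2}g(\theta\,\cdot)$ multiplies $Q_\mu(g^2)$ by $\theta^\alpha$ and $\|\nabla g\|^2$ by $\theta^2$. Taking $\theta$ small gives $\cE>0$. Taking $\theta=k^{b/2}$, for which $\theta^\alpha=k^{b-1}$, gives
\begin{equation}\label{scaling}
\cE_H(k\mu)=k^b\cE,\qquad k>0.
\end{equation}

Under either hypothesis, calculus shows that
\begin{equation}\label{min}
\min_{m>0}\Big\{\frac{\ell n}m+\frac t2\cE m^b\Big\}=\lambda n^a,\qquad\text{attained at } m_n=\Big(\frac{2\ell n}{bt\cE}\Big)^{1-a}.
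\end{equation}

\section{Brownian bridges and the Feynman--Kac formula}\label{sec:FK}

Let $B^\circ,B^1,B^2,\dots$ be independent Brownian bridges in $\RR^\ell$ from $0$ to $0$ on $[0,t]$. For $x\in\RR^\ell$ put
\[
X^x_s=B^\circ_s+\Big(1-\frac st\Big)Z^x+\frac stx,\qquad Z^x\sim\nu_x(dz)=\frac{p_t(x-z)u_0(dz)}{p_t*u_0(x)},
\]
with $Z^x$ independent of $B^\circ$. These variables are independent of $W$, and $\bE$ denotes expectation over them. Let $T_n(t)=\{0<s_1<\dots<s_n<t\}$.

By iteration of the mild equation, the $n$th chaos of $u(t,x)$ is the iterated integral of
\[
p_{t-s_n}(x-y_n)\cdots p_{s_2-s_1}(y_2-y_1)\,p_{s_1}*u_0(y_1).
\]
Divided by $p_t*u_0(x)$, this is the density of $(X^x_{s_1},\dots,X^x_{s_n})$. Therefore, for all $\epsilon\ge0$, we have $U_\epsilon(x)=\sum_nI_n(f_n)/n!$ with
\begin{equation}\label{chaos}
\hat f_n=e^{-\frac12\Var\sum\xi_j\cdot B^\circ_{s_j}}\,\chi(x,\epsilon),\qquad
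\chi(x,\epsilon)=e^{-\frac\epsilon2\sum|\xi_j|^2}\int e^{-i\sum\xi_j\cdot((1-\frac{s_j}t)z+\frac{s_j}tx)}\nu_x(dz).
\end{equation}
The $n$th term has second moment $\int_{T_n(t)}\int|\hat f_n|^2d\mu^{\otimes n}ds$. For $\epsilon>0$, the function $Y^x_\epsilon(s,y)=p_\epsilon(y-X^x_s)$ has a finite deterministic norm in $\HH$, and $f_n=\bE(Y^x_\epsilon)^{\otimes n}$. Summing the series gives the Feynman--Kac formula
\begin{equation}\label{FK}
U_\epsilon(x)=\bE\,\ee(Y^x_\epsilon).
\end{equation}

If the spectral measure is a finite measure $\sigma$, the same formula holds without mollification, with $\delta_{X^x_s}$ in place of $Y^x_\epsilon(s,\cdot)$. The solution $v$ with initial datum $v_0$ then satisfies
\begin{equation}\label{FKm}
\EE\prod_{j=1}^mv(t,x_j)=\int\bE\exp\Big\{\sum_{j<k}\int_0^t\hat\sigma\big(B^j_s-B^k_s+d_{jk}(s)\big)ds\Big\}\prod_{j=1}^mp_t(x_j-z_j)v_0(dz_j),
\end{equation}
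where $d_{jk}(s)=(1-\frac st)(z_j-z_k)+\frac st(x_j-x_k)$. Let $\Theta_m(\sigma)$ be the expectation $\bE\exp\{\cdots\}$ in \eqref{FKm} when all $d_{jk}$ vanish. For any measure $\sigma$, finite or not, define
\[
S(\sigma)=\sum_{n\ge0}\int_{T_n(t)}\int e^{-\Var\sum\xi_j\cdot B^\circ_{s_j}}\,\sigma^{\otimes n}(d\xi)\,ds .
\]
This is increasing in $\sigma$. For finite symmetric $\sigma$,
\begin{equation}\label{hyper}
\Theta_2(\sigma)=S(\sigma)\qquad\text{and}\qquad\Theta_m(\sigma)^{2/m}\le S(m\sigma).
\end{equation}
Indeed, $\Theta_m(\sigma)$ is the $m$th moment of $v(t,0)/p_t(0)$ when $v_0=\delta_0$, so \eqref{hyper} follows from \eqref{chaos} and \eqref{nelson}.

The next lemma controls both the high frequencies of the noise and the regularity of $U$.

\begin{lemma}\label{lem:S}
There is $\beta\in(0,1)$ such that $S\big(A(1+|\xi|)^\beta\mu\big)<\infty$ for all $A>0$. Under {\upshape(H.2)} there is also $c_0>0$ such that
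\begin{equation}\label{Sbound}
S\big(c_0K^{2-\alpha}(1+|\xi|/K)^\beta\mu\big)\le Ce^{tK^2}\qquad\text{for all }K\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Under (H.1), take $\beta<\min(\kappa,1)$. Then $\int|\xi|^\beta d\mu=C\int(\gamma(0)-\gamma(x))|x|^{-\ell-\beta}dx<\infty$, and it suffices to note that $S(\sigma)\le e^{t|\sigma|}$.

Under (H.2), take $\beta<1-\alpha/2$, so that $J=\int(1+|\xi|^2)^{\beta-1}d\mu<\infty$. The first claim follows from \eqref{Sbound} by choosing $K$ with $c_0K^{2-\alpha-\beta}\ge A$.

We turn to \eqref{Sbound}. Since $\gamma\ge0$, the integral $\int e^{-r|\xi+\zeta|^2}\mu(d\xi)=\int e^{i\zeta\cdot x}p_{2r}(x)\gamma(dx)$ is largest at $\zeta=0$. As $(1+|\xi|^2)^{\beta-1}$ is a mixture of the functions $e^{-r|\xi|^2}$, scaling gives
\begin{equation}\label{shift}
\int\big(1+|\xi+\zeta|^2/K^2\big)^{\beta-1}\mu(d\xi)\le K^\alpha J\qquad\text{for all }\zeta\in\RR^\ell.
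\end{equation}
By monotone convergence it is enough to bound $S(\sigma)$, where $\sigma$ is the restriction of the measure in \eqref{Sbound} to a centered ball. The bridge is reversible, and on $[0,t/2]$ its law has density at most $2^{\ell/2}$ with respect to that of a Brownian motion $B$. By the Cauchy--Schwarz inequality,
\begin{align*}
S(\sigma)=\bE e^{\int_0^t\hat\sigma(\sqrt2B^\circ_s)ds}
&\le2^{\ell/2}\,\bE e^{2\int_0^{t/2}\hat\sigma(\sqrt2B_s)ds}\\
&=2^{\ell/2}\sum_n2^n\int_{T_n(t/2)}\int\prod_{j=1}^ne^{-(s_j-s_{j-1})|\eta_j|^2}\sigma^{\otimes n}(d\xi)\,ds\\
&\le2^{\ell/2}e^{tK^2}\sum_n\int\prod_{j=1}^n\frac{2\,\sigma(d\xi_j)}{K^2+|\eta_j|^2}.
\end{align*}
Here $s_0=0$ and $\eta_j=\xi_j+\dots+\xi_n$. In the last step we inserted $e^{K^2(t-s_n)}\ge1$ and integrated each time increment over $(0,\infty)$. Since $\xi_j=\eta_j-\eta_{j+1}$ with $\eta_{n+1}=0$,
\[
\prod_j(1+|\xi_j|/K)\le\prod_j(1+|\eta_j|/K)^2\le\prod_j2(1+|\eta_j|^2/K^2).
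\]
Integrate $\xi_1,\dots,\xi_n$ in this order, using \eqref{shift}. The $n$th term of the last series is at most $(4c_0J)^n$, so $c_0=1/(8J)$ works.
\end{proof}

\section{High moments and regularity}\label{sec:moments}

\subsection*{H\"older continuity}
Let $\eta=\beta/4$, and let $\|\cdot\|_{\TV}$ be the total variation norm.

\begin{proposition}\label{prop:holder}
For every $k\ge2$, all $x,x'\in\RR^\ell$ and all $\epsilon,\epsilon'\ge0$,
\[
\|U_\epsilon(x)-U_{\epsilon'}(x')\|_k\le C_kd^{\,\eta},\qquad d=|\epsilon-\epsilon'|+|x-x'|+\|\nu_x-\nu_{x'}\|_{\TV}.
\]
\end{proposition}
\begin{proof}
In \eqref{chaos}, $|\chi(x,\epsilon)-\chi(x',\epsilon')|$ is bounded both by $2$ and by $d\prod_j(1+|\xi_j|)^2$. Its square is thus at most $4d^{\beta/2}\prod_j(1+|\xi_j|)^\beta$. By \eqref{nelson} we can take $C_k^2=4S(k(1+|\xi|)^\beta\mu)$, which is finite by Lemma \ref{lem:S}.
\end{proof}

The logarithm of $d\nu_x/du_0(z)$ has gradient $(z-\bE Z^x)/t$ in $x$. Hence $x\mapsto\nu_x$ is locally Lipschitz in total variation, and Kolmogorov's criterion gives a continuous version of $U$ on $\RR^\ell\times[0,\infty)$. It is non-negative by \eqref{FK}. If $u_0$ has compact support, the gradient is bounded, and the field $F(x,\epsilon)=U_\epsilon(x)$ satisfies
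\begin{equation}\label{incr}
\|F(w)-F(w')\|_k\le C_k|w-w'|^\eta\qquad\text{for all }k\ge2,\ w,w'\in\RR^\ell\times[0,\infty).
\end{equation}

\subsection*{Moment asymptotic}
The sharp constant comes from the following energy estimate.

\begin{lemma}\label{lem:energy}
Let $\sigma$ be a finite symmetric measure supported in $\{|\xi|\le\Lambda\}$, $\Lambda\ge1$. For integers $m\ge4$,
\[
\frac1m\log\Theta_m(\sigma)\le\frac t2\cE_H(m\sigma)+2t|\sigma|+\ell\log(m\Lambda)+C,
\]
where $C$ depends only on $t$ and $\ell$.
\end{lemma}
\begin{proof}
Let $D$ be a ball of radius $1/(m\Lambda)$, and let $v$ be the solution with spectral measure $\sigma$ and initial datum $\mathbf 1_D$. Put $g=v/\|v\|$ when $v\neq0$. By \eqref{ito}, the drift of $\|v\|^m$ is
\[
\frac m2\|v\|^m\Big[(m-2)Q_\sigma(g^2)-\|\nabla g\|^2+|\sigma|\Big]\le\frac m2\big[\cE_H(m\sigma)+|\sigma|\big]\|v\|^m=:\Gamma\|v\|^m .
\]
So $e^{-\Gamma s}\|v(s)\|^m$ is a non-negative local supermartingale, and
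\[
\EE\Big(\int_Dv(t,x)dx\Big)^m\le|D|^{m/2}\,\EE\|v(t)\|^m\le|D|^me^{\Gamma t}.
\]
Now expand the left side by \eqref{FKm}. For $x_j,z_j\in D$ we have $|d_{jk}|\le2/(m\Lambda)$ and $p_t(x_j-z_j)\ge c$, while $\hat\sigma$ is Lipschitz with constant $\Lambda|\sigma|$. The left side is therefore at least $(c|D|^2)^me^{-mt|\sigma|}\Theta_m(\sigma)$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $A_m=\sup_{x\in\RR^\ell,\,\epsilon\ge0}\|U_\epsilon(x)\|_m$. As $m\to\infty$,
\[
\log A_m\le\big(\tfrac t2\cE+o(1)\big)m^b .
\]
\end{proposition}
\begin{proof}
By monotonicity we may assume that $m$ is an integer, and by Proposition \ref{prop:holder} that $\epsilon>0$. The spectral measure of $W_\epsilon$ is $\mu_\epsilon=e^{-\epsilon|\xi|^2}\mu$. Jensen's inequality for $\nu_x$ in \eqref{FK} gives $\EE U_\epsilon(x)^m\le\Theta_m(\mu_\epsilon)$. Under (H.1) this is at most $e^{m^2t\gamma(0)/2}$, as required.

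Under (H.2), let $\Lambda=m^{b/2}\log m$, and let $\sigma$ and $\sigma'$ be the restrictions of $\mu_\epsilon$ to $\{|\xi|\le\Lambda\}$ and $\{|\xi|>\Lambda\}$. Fix conjugate exponents $q,q'>1$ and $\delta>0$. By H\"older's inequality,
\[
\Theta_m(\mu_\epsilon)\le\Theta_m(q\sigma)^{1/q}\,\Theta_m(q'\sigma')^{1/q'}.
\]
We have $\sigma\le\mu$ and $|\sigma|\le C\Lambda^\alpha=o(m^b)$. So Lemma \ref{lem:energy} and \eqref{scaling} give
\[
\frac1m\log\Theta_m(q\sigma)\le\frac t2(qm)^b\cE+o(m^b).
\]
For the second factor take $K=\delta m^{b/2}$. Then $K^{2-\alpha}=\delta^{2-\alpha}m$ and $\Lambda/K\to\infty$, so for large $m$ the measure in \eqref{Sbound} dominates $mq'\sigma'$. By \eqref{hyper},
\[
\frac1m\log\Theta_m(q'\sigma')\le\frac t2\delta^2m^b+C .
\]
Both bounds are uniform in $\epsilon$. Let $m\to\infty$, then $\delta\downarrow0$ and $q\downarrow1$.
\end{proof}

\begin{proposition}\label{prop:sup}
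Let $F$ be a continuous field satisfying \eqref{incr} and $\sup_w\|F(w)\|_m\le A_m$ for all $m$. Uniformly over unit cubes $I\subset\RR^\ell\times[0,\infty)$,
\[
\log\big\|\sup\nolimits_I|F|\big\|_m\le\big(\tfrac t2\cE+o(1)\big)m^b .
\]
\end{proposition}
\begin{proof}
Put $k_0=(\ell+2)/\eta$, fix $k>k_0$, and let $m'=m/(1-k_0/k)$. For $m>k$ and $G=F(w)-F(w')$, H\"older's inequality gives $\EE|G|^m\le\|G\|_k^{k_0}\|G\|_{m'}^{m-k_0}$. Since $A_{m'}\ge1$, it follows that
\[
\|F(w)-F(w')\|_m\le CA_{m'}|w-w'|^{(\ell+2)/m}.
\]
Chain along the dyadic grids of $I$. Level $j$ has at most $C2^{j(\ell+1)}$ links, of length at most $C2^{-j}$. Hence
\[
\big\|\sup\nolimits_I|F|\big\|_m\le A_m+CA_{m'}\sum_{j\ge0}2^{j(\ell+1)/m}\,2^{-j(\ell+2)/m}\le CmA_{m'} .
\]
Apply Proposition \ref{prop:moment}, and then let $k\to\infty$.
\end{proof}

\section{Spatial asymptotic}\label{sec:spatial}

Until the proof of Theorem \ref{thm:general}, $u_0$ has compact support. We work with the radii $R=e^n$, $n\to\infty$, and with the exponents $m_n\asymp n^{1-a}$ from \eqref{min}.

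\subsection{The upper bound}
Fix $\epsilon_0$ and let $M_n^*=\sup\{U_\epsilon(x):|x|\le e^n,\ 0\le\epsilon\le\epsilon_0\}$. The parameter set is covered by $Ce^{\ell n}$ unit cubes. By Proposition \ref{prop:sup} and \eqref{min},
\begin{equation}\label{upper}
\log\|M_n^*\|_{m_n}\le\frac{\ell n+C}{m_n}+\big(\tfrac t2\cE+o(1)\big)m_n^b=(\lambda+o(1))n^a .
\end{equation}

\subsection{The lower bound}
Let $\Pi=n\mathbb Z^\ell\cap\{|x|\le e^n\}$ and $N=\#\Pi$. To each $x\in\Pi$ attach the affine path $c_x(s)=sx/t$, which ends at $x$. For some $r_0$ independent of $n$, and for all distinct $x,y\in\Pi$ and $s\in[0,t]$,
\begin{equation}\label{points}
\log N\ge\ell n-o(n),\qquad\nu_x\{z:|z-c_x(0)|\le r_0\}\ge\tfrac12,\qquad|c_x(s)-c_y(s)|\ge sn/t .
\end{equation}
Nothing else about $u_0$, $\Pi$ or these affine paths will be used. Put $M_n=\max_{x\in\Pi}U_0(x)$ and $r=m_n/3$.

\begin{proposition}\label{prop:lower}
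As $n\to\infty$, $\ \log\|M_n\|_r\ge(\lambda-o(1))n^a$.
\end{proposition}
\begin{proof}
\textbf{Step 1: the shifts.} Fix $\cE'\in(0,\cE)$. We choose $g\in C_c^\infty$ with $\|g\|=1$, and write $Q=Q_\mu(g^2)$. Under (H.2), choose it so that $Q-\|\nabla g\|^2>\cE'$. Under (H.1), choose it with support so small that $Q>\cE'$. Define $k\asymp n^{1-a}$ by
\[
tQk^{b+1}=2\ell n.
\]
Let $\theta=k^{b/2}$ under (H.2) and $\theta=1$ under (H.1). Put $g_k=\theta^{\ell/2}g(\theta\,\cdot)$ and $V=k\,\gamma*g_k^2$. In both cases $V$ is continuous and, for large $n$,
\begin{equation}\label{gk}
\int Vg_k^2=Qk^b,\qquad\|\nabla g_k\|^2\le(Q-\cE')k^b,\qquad\sup|V|\le Ck^b .
\end{equation}
For $x\in\Pi$ let $h_x(s,\cdot)=k\,g_k^2(\cdot-c_x(s))$. Then
\[
\langle h_x,h_y\rangle_\HH=k^{b+1}\int_0^t\rho\big(\theta(c_x(s)-c_y(s))\big)ds,\qquad\rho(w)=\int e^{i\xi\cdot w}|\widehat{g^2}(\xi)|^2\mu(d\xi).
\]
The function $\rho$ is bounded, and it vanishes at infinity by the Riemann--Lebesgue lemma. By \eqref{points} and dominated convergence,
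\begin{equation}\label{orth}
\|h_x\|_\HH^2=2\ell n,\qquad\max_{x\ne y}|\langle h_x,h_y\rangle_\HH|=o(n).
\end{equation}
Let $L=N^{-1}\sum_{x\in\Pi}\ee(h_x)$ and $\delta=1/(r-1)$. By H\"older's inequality,
\begin{equation}\label{dual}
\min_{x\in\Pi}\EE[U_0(x)\ee(h_x)]\le\EE[M_nL]\le\|M_n\|_r\,\|L\|_{1+\delta}.
\end{equation}

\textbf{Step 2: $\log\|L\|_{1+\delta}\le o(n^a)$.} Note that $\delta\to0$ and $\delta n\asymp n^a$. We shift the noise by $h_x$, then use the subadditivity and concavity of $z\mapsto z^\delta$, and finally \eqref{orth}:
\begin{align*}
\EE[\ee(h_x)L^\delta]&=\EE\Big(\frac1N\sum_ye^{\langle h_x,h_y\rangle_\HH}\ee(h_y)\Big)^\delta
\le\Big(\frac{e^{2\ell n}}N\Big)^\delta\EE\,\ee(h_x)^\delta+\Big(\frac1N\sum_{y\ne x}e^{\langle h_x,h_y\rangle_\HH}\Big)^\delta\\
&\le e^{\delta((1+\delta)\ell n-\log N)}+e^{\delta\,o(n)}\le e^{o(n^a)} .
\end{align*}
The average of the left side over $x\in\Pi$ is $\EE L^{1+\delta}$.

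\textbf{Step 3: the shifted mean.} Multiply \eqref{FK} by $\ee(h_x)$, take expectations and let $\epsilon\downarrow0$. This gives
\[
\EE[U_0(x)\ee(h_x)]=\bE\exp\int_0^tV\big(X^x_s-c_x(s)\big)ds .
\]
Given $Z^x$, the path $X^x-c_x$ is a Brownian bridge from $z=Z^x-c_x(0)$ to $0$. By \eqref{points}, $|z|\le r_0$ with probability at least $1/2$.

Fix $\tau\in(0,t/2)$ and let $H=\frac12\Delta+V$. Discarding the times in $[0,\tau]\cup[t-\tau,t]$ changes the exponent by at most $C\tau k^b$. The functions $g_k$ are supported in a fixed ball, so $p_\tau(\cdot-z)\ge c_\tau\theta^{-\ell/2}|g_k|$ whenever $|z|\le r_0$. For such $z$, the remaining bridge expectation is
\[
\frac{\langle p_\tau(\cdot-z),e^{(t-2\tau)H}p_\tau\rangle}{p_t(z)}
\ge c'_\tau\theta^{-\ell}\langle g_k,e^{(t-2\tau)H}g_k\rangle
\ge c'_\tau\theta^{-\ell}e^{(t-2\tau)\langle g_k,Hg_k\rangle}.
\]
We used the positivity of the kernel of $e^{sH}$, and then Jensen's inequality for the spectral measure of $H$. By \eqref{gk}, $\langle g_k,Hg_k\rangle\ge\frac12(Q+\cE')k^b$. Since $\tau$ is arbitrary and $k^b\asymp n^a$, we obtain, uniformly in $x\in\Pi$,
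\[
\log\EE[U_0(x)\ee(h_x)]\ge\frac t2(Q+\cE')k^b-o(n^a)=\frac{\ell n}k+\frac t2\cE'k^b-o(n^a)\ge\frac{\cE'}{\cE}\lambda n^a-o(n^a).
\]
The last inequality follows from \eqref{min}. Insert this and Step 2 into \eqref{dual}, and let $\cE'\uparrow\cE$.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $M_n$ satisfies \eqref{convex}. Let $(e_j)$ be an orthonormal basis of $\HH$, and let $G=(W(e_1),\dots,W(e_d))$. For $\epsilon>0$, \eqref{FK} gives
\[
\max_{x\in\Pi}\EE[U_\epsilon(x)\,|\,G]=\max_{x\in\Pi}\bE\,e^{y_x\cdot G-|y_x|^2/2},\qquad y_x=\big(\langle Y^x_\epsilon,e_j\rangle_\HH\big)_{j\le d}.
\]
The vectors $y_x$ are bounded, so the logarithm of this variable is a convex Lipschitz function of $G$, and Lemma \ref{lem:convex} applies. As $d\to\infty$ and then $\epsilon\downarrow0$, the variable converges to $M_n$ in $L^{3r}(\Omega)$. By Fatou's lemma, \eqref{convex} passes to the limit.

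Since $M_n\le M_n^*$ and $3r=m_n$, the bound \eqref{upper} and Proposition \ref{prop:lower} now yield
\begin{equation}\label{negative}
\log\|1/M_n\|_r\le\log\|M_n^*\|_{m_n}-2\log\|M_n\|_r\le-(\lambda-o(1))n^a .
\end{equation}
Let $\varepsilon>0$. Recall that $m_nn^a\asymp n$. By \eqref{upper}, \eqref{negative} and Markov's inequality, for large $n$,
\[
\PP\big(\log M_n^*\ge(\lambda+\varepsilon)n^a\big)+\PP\big(\log M_n\le(\lambda-\varepsilon)n^a\big)\le2e^{-c\varepsilon n}.
\]
By the Borel--Cantelli lemma, $n^{-a}\log M_n$ and $n^{-a}\log M_n^*$ both tend to $\lambda$ almost surely. For $e^n\le R\le e^{n+1}$, the suprema in \eqref{lim1} and \eqref{lim2} lie between $\log M_n$ and $\log M_{n+1}^*$; for \eqref{lim2} this uses continuity at $\epsilon=0$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Compact support was used only for \eqref{incr} and \eqref{points}. To recover them, let
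\[
\Phi(x)=\log\int e^{(x\cdot z-|z|^2/2)/t}u_0(dz).
\]
This function is smooth and convex, with $\bE Z^x=t\nabla\Phi(x)$ and $\bE|Z^x-\bE Z^x|^2=t^2\Delta\Phi(x)$. From $x\cdot z\le|x|^2+|z|^2/4$ and \eqref{u0} we get $\Phi(x)\le|x|^2/t+C$, and $\Phi$ lies above an affine function. The inequality $y\cdot\nabla\Phi(x)\le\Phi(x+y)-\Phi(x)$ with $|y|=1+|x|$ then gives
\begin{equation}\label{growth}
|\nabla\Phi(x)|\le C(1+|x|).
\end{equation}

For the upper bound we use Minty's change of variable \cite{Mi}, $\Psi(x)=x+\nabla\Phi(x)$. It is a bijection of $\RR^\ell$, being the gradient of a strongly convex function. The two relative entropies between $\nu_x$ and $\nu_y$ add up to $(x-y)\cdot(\nabla\Phi(x)-\nabla\Phi(y))$. By Pinsker's inequality, this sum is at least $\|\nu_x-\nu_y\|_{\TV}^2$. Hence
\[
|x-y|^2+2\|\nu_x-\nu_y\|_{\TV}^2\le|\Psi(x)-\Psi(y)|^2 .
\]
By Proposition \ref{prop:holder}, the field $F(y,\epsilon)=U_\epsilon(\Psi^{-1}(y))$ satisfies \eqref{incr}. By \eqref{growth}, $\Psi$ maps the ball of radius $e^n$ into a ball of radius $Ce^n$. So \eqref{upper} still holds.

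For the lower bound, \eqref{growth} and the divergence theorem give $\int_{|x|\le e^n}\Delta\Phi\,dx\le Ce^{\ell n}$. Thus $\Delta\Phi\le C'$ on a subset of this ball having at least half its volume. Let $\Pi$ be a maximal $n$-separated subset of that set, so that $N\ge c(e^n/n)^\ell$. Take $c_x(s)=(t-s)\nabla\Phi(x)+sx/t$. Chebyshev's inequality gives the second condition in \eqref{points}. The third holds because $\nabla\Phi$ is monotone:
\[
(c_x(s)-c_y(s))\cdot(x-y)\ge\frac st|x-y|^2 .
\]
Proposition \ref{prop:lower} and the proof of Theorem \ref{thm:main} now apply without change.
\end{proof}

\end{document}
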